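\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\sm}{\setminus}
\newcommand{\inv}{^{-1}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\phi}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{rmk}{\medskip\noindent{\it Remark:\/}}{\medskip}

\begin{document}

\title[Deforming abelian octics to hyperbolic surfaces]
{Deforming abelian octics to hyperbolic surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shiffman and Zaidenberg that
the octic in $\PP^3$ associated with a simple abelian surface of type
$(1,4)$ becomes Kobayashi hyperbolic under a general small
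deformation. The proof counts points in the fibers of the
normalization and requires no computation with the equation of the
octic. It also weakens their condition on the direction of the
deformation.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Brody \cite{Br}, a projective variety is Kobayashi
hyperbolic exactly when it receives no non-constant holomorphic map
from $\C$. For surfaces in $\PP^3$, Kobayashi's conjecture predicts
that this is the generic behavior in high degree. McQuillan \cite{MQ}
and Demailly and El Goul \cite{DE} confirmed it for very general
surfaces of degree at least 36 and 21, respectively, and Xie and Zhao
\cite{XZ} for general surfaces of degree at least 18. A recent
preprint of Guo, Hou and Xie \cite{GHX} reaches every degree $\ge 5$
by way of the Green--Griffiths--Lang conjecture for surfaces.

Particular hyperbolic surfaces can be obtained by much more elementary
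means. Octic examples are due to Duval and to Fujimoto (see
\cite{Fu,Za}). Shiffman and Zaidenberg introduced a deformation method
in \cite{SZ1}. Their main theorem asserts the hyperbolicity of general
small deformations of a singular octic $X_0$ whose normalization is a
simple abelian surface $A$; their proof applies to every pencil
through $X_0$ whose base locus avoids the four quadruple points of
$X_0$. (The result of \cite{GHX} also implies the assertion for
general pencils, though without this explicit condition.) The method
later produced hyperbolic deformations of a pair of cones \cite{SZ2}
and Duval's hyperbolic sextic \cite{Du}.

The purpose of this note is to simplify the proof of the theorem on
the abelian octic. We do not discuss the other example of \cite{SZ1},
which concerns 15 planes. The general scheme remains that of
\cite{SZ1}. By a {\it Brody curve\/} we mean a holomorphic map
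$f:\C\to\PP^3$ with $\sup\|f'\|=\|f'(0)\|=1$ in the Fubini--Study
metric. Every non-hyperbolic closed subvariety of $\PP^3$ contains one
(\cite{Br}, \cite[\S 3.6]{Ko}). One takes a limit $f:\C\to X_0$ of
Brody curves in nearby surfaces and applies Hurwitz's theorem to the
local branches of $X_0$. It then remains to exclude Brody curves that
meet the double curve in a finite set, a property called {\it
hyperbolic non-percolation\/} in \cite{SZ1}.

Most of the work in \cite{SZ1} lies in three steps, each of which we
replace.
\begin{itemize}
\item The branches of $X_0$ at a quadruple point are found there by
computing two discriminants and comparing two power series
factorizations. We only need the point to have at least four preimages
in $A$, and this holds because its fiber is stable under four
translations.
\item The lift of $f$ to $A$ is replaced there by a new curve, through
a second use of Brody's lemma and a further passage to the limit. We
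observe that the lift is already linear.
\item The intersection of a linear curve with a divisor is studied
there by determining the possible closures of the curve, with a
harmonic function argument for real 3-tori, followed by a local
analysis. We apply Liouville's theorem to a cluster set, with no
division into cases.
\end{itemize}
The resulting proof allows one of the quadruple points to lie in the
base locus of the pencil. An example at the end shows that two cannot
be allowed.

\section{Deformation of the abelian octic}

Let $A=\C^2/\La$ be an abelian surface which is {\it simple\/}, i.e.,
whose only abelian subvarieties are $0$ and $A$. Let $L$ be an ample
line bundle of type $(1,4)$ on $A$, let $\phi$ be the map to $\PP^3$
given by $|L|$, and put $X_0=\phi(A)$. We write $H_j=\{z_j=0\}$ for
the faces of the coordinate tetrahedron, $p_j$ for the vertex opposite
to $H_j$, and
$$C_j=X_0\cap H_j\quad(0\le j\le 3),\qquad C=C_0\cup\dots\cup C_3\,.$$

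We use the following part of the description of $X_0$ due to
Birkenhake, Lange and van Straten (\cite{BLS},
\cite[pp.~308--312]{LB}), which is also the starting point of
\cite{SZ1}. In suitable homogeneous coordinates:
\begin{enumerate}
\item[(a)] $\phi$ is a finite birational morphism onto $X_0$, hence
its normalization, and $X_0=\{Q=0\}$, where $Q$ is an irreducible
octic form which is a polynomial in $z_0^2,\dots,z_3^2$.
\item[(b)] The singular locus of $X_0$ is $C$. At each point of $C$
outside a finite set $\Sigma\subset C$, the surface consists of two
smooth transversal branches.
\item[(c)] Each $C_j$ is an irreducible plane quartic with ordinary
double points at the three vertices lying in $H_j$.
\end{enumerate}

\begin{thm}\label{main}
Let $X_\infty=\{F=0\}$ be an octic passing through at most one of the
vertices $p_0,\dots,p_3$. Then the octic
$$X_t=\{Q+tF=0\}$$
is hyperbolic for all sufficiently small $t\ne0$. In particular, a
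general small deformation of $X_0$ is hyperbolic.
\end{thm}

Theorem 3.1 of \cite{SZ1}, in the precise form given by the remark
after its proof, is the case where $X_\infty$ contains no vertex.

For $x\in X_0$ we set $\nu(x)=\#\phi\inv(x)$. By (a) and (b),
\begin{equation}\label{nu}
\nu=1\ \mbox{ on }X_0\sm C\,,\qquad \nu=2\ \mbox{ on }C\sm\Sigma\,.
\end{equation}

\begin{lem}\label{vertex}
We have $\nu(p_j)\ge4$ for every $j$.
\end{lem}

\begin{proof}
The sign changes $(\pm z_0:\pm z_1:\pm z_2:\pm z_3)$ form a group
$G\cong({\mathbb Z}/2)^3$ which fixes $p_j$ and, by (a), preserves
$X_0$. It acts faithfully on $X_0$, since $X_0$ is irreducible and
lies in no plane. Hence it acts faithfully on the normalization $A$,
by maps $a\mapsto u(a)+c$, where $u$ is an endomorphism with
$(u-1)(u+1)=u^2-1=0$. A non-zero endomorphism of a simple abelian
variety is surjective, so $u=\pm1$. The kernel of the resulting
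homomorphism $G\to\{\pm1\}$ consists of at least four translations,
and it acts freely on the non-empty set $\phi\inv(p_j)$.
\end{proof}

We shall use Hurwitz's theorem in the following form, obtained by
applying the classical statement to a local equation. {\it Let $Z$ be
an analytic hypersurface in a complex manifold $M$. If holomorphic
maps from a disk to $M\sm Z$ converge locally uniformly to a map $h$
with values in $M$, then the image of $h$ either misses $Z$ or lies in
$Z$.}

We also fix some neighborhoods. Given $x\in X_0$, surround the points
of $\phi\inv(x)$ by disjoint embedded Euclidean open balls
$V_1,\dots,V_{\nu(x)}\subset A$ of radius at most 1. As $A$ is
compact, every sufficiently small open neighborhood $U\subset\PP^3$ of
$x$ satisfies
\begin{equation}\label{U}
\phi\inv(U)\subset V_1\sqcup\dots\sqcup V_{\nu(x)}\,.
\end{equation}

\begin{lem}\label{count}
Suppose that holomorphic maps $f_n:\C\to X_{t_n}$, with $t_n\ne0$,
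converge locally uniformly to $f:\C\to X_0$. If
$f(\zeta_0)\notin X_\infty$, then $\nu(f(\zeta))\ge\nu(f(\zeta_0))$
for all $\zeta$ near $\zeta_0$.
\end{lem}

\begin{proof}
Take a neighborhood $U$ of $x=f(\zeta_0)$ as in (\ref{U}), disjoint
from $X_\infty$. Each map $\phi:V_i\cap\phi\inv(U)\to U$ is proper
with finite fibers, so by Remmert's proper mapping theorem its image
$Z_i\subset X_0$ is a hypersurface of $U$ through $x$. Let $\De$ be a
disk centered at $\zeta_0$ with $f(\bar\De)\subset U$. Since
$X_{t_n}\cap X_0\subset X_\infty$, we have $f_n(\De)\subset U\sm X_0$
for large $n$. Hurwitz's theorem gives $f(\De)\subset Z_i$ for every
$i$. Thus each point of $f(\De)$ has a preimage in each $V_i$.
\end{proof}

The next statement is the non-percolation property.

\begin{prop}\label{perc}
If $f:\C\to X_0$ is a Brody curve with $f(\C)\not\subset C$, then the
set $f(\C)\cap C$ is infinite.
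\end{prop}

\begin{proof}
The lift $g=\phi\inv\circ f$ is holomorphic outside the closed
discrete set $f\inv(C)$. Cover $X_0$ by neighborhoods $U$ as in
(\ref{U}). Since $X_0$ is compact and $\|f'\|\le1$, there is a $\de>0$
such that $f$ maps every disk of radius $\de$ into one of them. By
connectedness, $g$ maps such a disk, with $f\inv(C)$ removed, into a
single ball $V_i$. Hence $g$ extends holomorphically to $\C$, and
$\|g'\|\le1/\de$ by Cauchy's estimate. By Liouville's theorem the map
$g':\C\to\C^2$ is constant, so that, modulo $\La$,
$$g(\zeta)=a+\zeta v\,,\qquad v\ne0\,.$$

Put $S=\phi\inv(H_0)$. The Zariski closure of the image of $\C v$ in
$A$ is a non-zero abelian subvariety, hence all of $A$. Therefore no
line $b+\C v$ lies in $S$. Moreover, the discrete group
$\Ga=\{\zeta\in\C:\zeta v\in\La\}$ has rank at most 1, for otherwise
$\C/\Ga$ would be an elliptic curve in $A$. After rotating the
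variable $\zeta$, we may assume that $\Ga\subset\R$.

Suppose now that $f(\C)\cap C$ is finite. Then so is $g(\C)\cap S$,
and $g\inv(S)$ is a finite union of cosets of $\Ga$. Thus
$g(\zeta)\notin S$ when $\im\zeta$ is large. Let $Y\subset A$ be the
set of all limits $b=\lim g(\zeta_n)$ with $\im\zeta_n\to+\infty$. It
is compact, non-empty and stable under translation by $\C v$. For such
a point $b$, the map $\zeta\mapsto b+\zeta v$ on the unit disk is the
uniform limit of the maps $\zeta\mapsto g(\zeta_n+\zeta)$, which miss
$S$ for large $n$. Its image does not lie in $S$, so $b\notin S$ by
Hurwitz's theorem. Hence $\phi(Y)$ is a compact subset of
$\PP^3\sm H_0=\C^3$. By Liouville's theorem, $\phi$ is constant on the
line $b+\C v\subset Y$. This is impossible, because $\phi$ is finite.
\end{proof}

\begin{rmk}
(i) The symmetries used in Lemma \ref{vertex} are classical; see
\cite{BLS}. Lemma \ref{count} is the Hurwitz argument of \cite{SZ1},
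expressed in terms of $\nu$. The role of points with at least three
branches is pointed out in \cite[\S4]{Za}.

(ii) The linearity of curves with bounded derivative in a torus is an
observation of Green \cite{Gr}, who applied it to subvarieties and to
complements of divisors. The last two paragraphs of the proof above
reprove the case of \cite[Proposition 3.3]{SZ1} that we need. For
quantitative results on the intersection of lines with divisors, see
Ax \cite{Ax} and \cite[\S6]{NWY}.
\end{rmk}

\noindent{\sc Proof of Theorem \ref{main}.}
If the theorem fails, there are Brody curves $f_n:\C\to X_{t_n}$ with
$0\ne t_n\to0$. By the Arzel\`a--Ascoli theorem, we may assume that
they converge locally uniformly to a Brody curve $f:\C\to X_0$.

\medskip\noindent{\it Claim:\ \ $f(\C)\not\subset C$.}

\medskip\noindent{\it Proof of the claim:\/}
The curve $f$ omits every vertex outside $X_\infty$. Otherwise, Lemmas
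\ref{vertex} and \ref{count} would give $\nu\circ f\ge4$ on a disk; by
(\ref{nu}) this disk would be mapped into the finite set $\Sigma$, and
$f$ would be constant. If $f(\C)\subset C$, then $f(\C)$ lies in one
component $C_j$, and by (c) it omits at least two double points of
$C_j$. The lift of $f$ to the normalization of $C_j$ then omits at
least four points of a compact Riemann surface. By Picard's theorem it
is constant, a contradiction. This proves the claim.

\medskip
If $f(\zeta_0)\in C\sm(\Sigma\cup X_\infty)$, then Lemma \ref{count}
gives $\nu\circ f\ge2$ near $\zeta_0$. By (\ref{nu}), $f$ maps a disk,
and hence all of $\C$, into $C$, contrary to the claim. Consequently
$$f(\C)\cap C\subset\Sigma\cup(C\cap X_\infty)\,.$$
The right side is finite, since each $C_j$ is irreducible and contains
a vertex outside $X_\infty$. This contradicts Proposition \ref{perc}.
\qed

\begin{rmk}
The theorem becomes false if $X_\infty$ is allowed to contain two
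vertices. Take $F=z_2^8+z_3^8$, which vanishes at $p_0,p_1$ but not at
$p_2,p_3$. By (c) we have $Q|_{H_3}=q^2$, where $q$ is a quartic form
defining $C_3$. Thus $X_t$ contains the plane quartic
$$z_3=0\,,\qquad q=\sqrt{-t}\;z_2^4\,,$$
which is singular at $p_0$ and $p_1$. This quartic has a rational or
elliptic component, so $X_t$ is not hyperbolic for any $t$.
\end{rmk}

\begin{thebibliography}{NWY}

\bibitem[Ax]{Ax} J. Ax, Some topics in differential algebraic geometry
II: On the zeros of theta functions, {\it Amer. J. Math.} 94 (1972),
1205--1213.

\bibitem[BLS]{BLS} C. Birkenhake, H. Lange and D. van Straten, Abelian
surfaces of type $(1,4)$, {\it Math. Ann.} 285 (1989), 625--646.

\bibitem[Br]{Br} R. Brody, Compact manifolds and hyperbolicity, {\it
Trans. Amer. Math. Soc.} 235 (1978), 213--219.

\bibitem[DE]{DE} J.-P. Demailly and J. El Goul, Hyperbolicity of
generic surfaces of high degree in projective 3-space, {\it Amer. J.
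Math.} 122 (2000), 515--546.

\bibitem[Du]{Du} J. Duval, Une sextique hyperbolique dans
$\PP^3(\C)$, {\it Math. Ann.} 330 (2004), 473--476.

\bibitem[Fu]{Fu} H. Fujimoto, A family of hyperbolic hypersurfaces in
the complex projective space, {\it Complex Variables Theory Appl.} 43
(2001), 273--283.

\bibitem[Gr]{Gr} M. Green, Holomorphic maps to complex tori, {\it
Amer. J. Math.} 100 (1978), 615--620.

\bibitem[GHX]{GHX} B. Guo, L. Hou and S.-Y. Xie, Entire curves on
surfaces of log general type, preprint (2026), arXiv:2612.24584.

\bibitem[Ko]{Ko} S. Kobayashi, {\it Hyperbolic Complex Spaces},
Grundlehren Math. Wiss. 318, Springer, 1998.

\bibitem[LB]{LB} H. Lange and C. Birkenhake, {\it Complex Abelian
Varieties}, Grundlehren Math. Wiss. 302, Springer, 1992.

\bibitem[MQ]{MQ} M. McQuillan, Holomorphic curves on hyperplane
sections of 3-folds, {\it Geom. Funct. Anal.} 9 (1999), 370--392.

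\bibitem[NWY]{NWY} J. Noguchi, J. Winkelmann and K. Yamanoi, The
second main theorem for holomorphic curves into semi-Abelian
varieties, {\it Acta Math.} 188 (2002), 129--161.

\bibitem[SZ1]{SZ1} B. Shiffman and M. Zaidenberg, Constructing low
degree hyperbolic surfaces in $\PP^3$, {\it Houston J. Math.} 28
(2002), 377--388; arXiv:math/0202266.

\bibitem[SZ2]{SZ2} B. Shiffman and M. Zaidenberg, New examples of
Kobayashi hyperbolic surfaces in $\C\PP^3$, {\it Funct. Anal. Appl.}
39 (2005), 76--79; arXiv:math/0306360.

\bibitem[XZ]{XZ} S.-Y. Xie and S. Zhao, Kobayashi hyperbolicity of
general surfaces via the Poincar\'e problem, preprint (2026),
arXiv:2609.06644.

\bibitem[Za]{Za} M. Zaidenberg, Hyperbolic surfaces in $\PP^3$:
examples, preprint (2003), arXiv:math/0311394.

\end{thebibliography}

\end{document}
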